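\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide,amssymb,dsfont}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\cst}{\ensuremath{\mathrm{C}^*}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\I}{\mathds{1}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\Cr}{\mathrm{C}_{\mathrm{r}}}
\newcommand{\Linf}{L_\infty}
\newcommand{\Ltwo}{L_2}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title{A compact quantum group without a trace is of type III}
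\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if the reduced $\mathrm{C}^*$-algebra of a compact quantum group $\GG$ has no tracial state, then $\Linf(\GG)$ is of type $\mathrm{III}$. For second countable $\GG$ it then has only countably many inner modular automorphisms. It follows that nuclearity of $\C(\GG)$ is equivalent to co-amenability whenever $\Linf(\GG)$ is not of type $\mathrm{III}$. We also determine, in terms of representation theory alone, exactly when $\Linf(\GG)$ is of type $\mathrm{III}$. The main tool is a martingale built from matrix elements of representations.
\end{abstract}

\maketitle

\section{Introduction}

The operator algebras of a discrete group are far from arbitrary. They always carry a faithful trace, and by a theorem of Lance (\cite{lance}) the reduced \cst-algebra is nuclear only if the group is amenable. In particular a nuclear \cst-algebra with no character is never the reduced algebra of a group.

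For a compact quantum group $\GG$ the corresponding restrictions are much harder to find, because the Haar measure need not be a trace. It is one, i.e.~$\GG$ is of \emph{Kac type}, precisely when $\Linf(\GG)$ is finite (\cite{fima}, \cite[Remark A.2]{bohr}). The algebra $\Linf(\SU_q(2))$ is infinite of type $\mathrm{I}$, and factors of types $\mathrm{II}_\infty$ and $\mathrm{III}$ occur as well (\cite{KW,factors}). Krajczok and So{\l}tan showed in \cite{disk} that the Toeplitz algebra carries no compact quantum group structure. Their proof uses the fact that the modular and scaling groups of such a structure would be implemented by unitaries, and it started two lines of research.

The first concerns inner scaling groups. It was completed recently by Krajczok (\cite{scaling}), who proved that a second countable compact quantum group whose scaling automorphisms are all inner is of Kac type. The example of $\SU_q(2)$ shows that this is false for the modular group, whose innerness amounts to semifiniteness of $\Linf(\GG)$.

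The second concerns the quantum version of Lance's theorem: does nuclearity of $\C(\GG)$ imply that $\GG$ is co-amenable? This question goes back to \cite{BMT2}, cf.~also \cite{SV} and \cite[Section 3]{brannan}. The answer is positive for $\GG$ of Kac type (\cite{ruan}, \cite[Corollary 1.2]{tomatsu}), and more generally when the reduced algebra $\Cr(\GG)$ has a tracial state (\cite{NV}). Chirvasitu, Krajczok and So{\l}tan proved it for $\C(\GG)$ of type $\mathrm{I}$ (\cite{CKS}). In general the difficulty is that there is no trace to work with.

In this paper we show that inner modular automorphisms produce a trace. Recall that Connes' invariant $T(N)$ of a von Neumann algebra $N$ is the group of those $t\in\RR$ for which the modular automorphism at time $t$ is inner. For a representation $U$ of $\GG$ let $\rho_U$ be the positive operator governing the modular behaviour of its matrix elements (\cite[Section 1.4]{NT}). We call the spectrum of $\rho_U$ \emph{symmetric} if $\rho_U$ and $\rho_U^{-1}$ have the same eigenvalues with the same multiplicities.

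\begin{theorem}\label{main}
Let $\GG$ be a compact quantum group and let $\KK$ be its maximal quantum subgroup of Kac type. Assume that one of the following conditions holds:
\begin{itemize}
\item[(a)] $\Linf(\GG)$ is not of type $\mathrm{III}$, i.e.~it has a non-zero semifinite direct summand;
\item[(b)] $\GG$ is second countable and $T(N)$ is uncountable for some non-zero direct summand $N$ of $\Linf(\GG)$.
\end{itemize}
Then
\begin{enumerate}
\item the restriction map $\Pol(\GG)\to\Pol(\KK)$ extends to a $*$-homomorphism $\Cr(\GG)\to\Cr(\KK)$, so that $\Cr(\GG)$ has a tracial state;
\item the spectrum of $\rho_U$ is symmetric for every $U$;
\item $\C(\GG)$ is nuclear if and only if $\GG$ is co-amenable.
\end{enumerate}
\end{theorem}

No assumption is made on the fusion rules, and in (3) the algebra $\C(\GG)$ may be any completion of $\Pol(\GG)$ to which the comultiplication extends. Part (3) contains both the Kac type case and the theorem of \cite{CKS} quoted above. The symmetry in (2) was obtained in \cite{symmetry} under a different hypothesis, namely subexponential growth of dimensions.

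Our second result says exactly when (a) holds.

\begin{theorem}\label{type}
For a compact quantum group $\GG$ the following are equivalent:
\begin{enumerate}
\item $\Linf(\GG)$ is not of type $\mathrm{III}$;
\item the spectrum of $\rho_\alpha$ is symmetric for all $\alpha\in\Irr(\GG)$, and there are constants $R\geq1$ and $\kappa>0$ such that for each $\alpha\in\Irr(\GG)$ there is $\lambda>0$ with
\[
\Tr\bigl(\rho_\alpha\,\bchi(\lambda\leq\rho_\alpha\leq R\lambda)\bigr)\geq\kappa\Tr(\rho_\alpha).
\]
\end{enumerate}
\end{theorem}

We do not solve the nuclearity problem in full. Our method does not decide it when both (a) and (b) fail. In particular it does not decide whether a Cuntz algebra can be a compact quantum group.

The proof of Theorem \ref{main} is by contradiction. To each representation $U$ we attach a probability measure $\mu_U$ on $\RR$ which records how $U$ mixes the eigenspaces of $\rho_U$. Inner modular automorphisms force all these measures to be concentrated (Section \ref{inner}). If (1) fails, then for a suitable $U$ the measures attached to its tensor powers are the distributions of a martingale whose steps have variance bounded from below, and so they spread out (Section \ref{trace}).

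Some ingredients are borrowed. The invariance \eqref{stat} of the Haar measure is used in \cite{VV} and is the basis of \cite{scaling}. The relation between traces on $\Cr(\GG)$ and the subgroup $\KK$ is studied in \cite{KKSV,AS}. Section \ref{typeIII} adapts the principle of ergodic theory that a tight cocycle is a coboundary (\cite{MS}). A dichotomy of similar flavour, for stationary states of inner actions of classical groups, appears in \cite{benayun}.

We follow the conventions of \cite{NT}. The Haar measure of $\GG$ is denoted by $\bh$ and its modular group by $(\sigma_t)_{t\in\RR}$. We write $M=\Linf(\GG)$ and $\|x\|_2=\bh(x^*x)^{1/2}$. Spectral projections are denoted by $\bchi(\,\cdot\,)$. Representations of $\GG$ are always unitary and finite-dimensional.

\section{First observations}

\subsection{Matrix elements}

Let $U$ be a representation of $\GG$. We take its matrix elements $U_{i,j}$ in an orthonormal basis of eigenvectors of $\rho_U$, and we write the corresponding eigenvalues as $e^{r_i}$. Put
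\[
d_U=\Tr(\rho_U)=\Tr(\rho_U^{-1}),\qquad v_i=\frac{e^{r_i}}{d_U},\qquad w_i=\frac{e^{-r_i}}{d_U},
\]
so that $(v_i)$ and $(w_i)$ are probability vectors. The matrix elements of a tensor product $U\tens V$ are $U_{i,j}V_{k,l}$, and $\rho_{U\tens V}=\rho_U\tens\rho_V$. The conjugate representation $\overline{U}$ has matrix elements $e^{(r_i-r_j)/2}U_{i,j}^*$, and $\rho_{\overline{U}}$ has eigenvalues $e^{-r_i}$ (\cite[Section 1.4]{NT}). Unitarity of $U$ and $\overline{U}$ gives
\begin{equation}\label{unit}
\sum_iU_{i,j}^*U_{i,j}=\I,\qquad\sum_jU_{i,j}U_{i,j}^*=\I,\qquad\sum_jw_jU_{i,j}^*U_{i,j}=w_i\I.
\end{equation}

The modular group acts by $\sigma_t(U_{i,j})=e^{\ii t(r_i+r_j)}U_{i,j}$ (\cite[Section 1.7]{NT}). Hence the KMS condition yields
\begin{equation}\label{kms}
v_j\bh(U_{i,j}^*xU_{i,j})=w_i\bh(xU_{i,j}U_{i,j}^*),\qquad x\in M.
\end{equation}
Summing over $i$ and $j$ we obtain
\begin{equation}\label{stat}
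\sum_{i,j}v_j\bh(U_{i,j}^*xU_{i,j})=\bh(x),\qquad x\in M.
\end{equation}

\subsection{Two measures}\label{measures}

Define probability measures on $\RR$ by
\[
\nu_U=\sum_{i,j}v_j\bh(U_{i,j}^*U_{i,j})\,\delta_{r_i+r_j},\qquad
\mu_U=\sum_{i,j}w_j\bh(U_{i,j}^*U_{i,j})\,\delta_{r_i-r_j}.
\]
If $P_a=\bchi(\rho_U=e^a)$, then
\begin{equation}\label{block}
\sum_{r_i=a,\;r_j=b}U_{i,j}^*U_{i,j}=(\Tr\tens\id)\bigl((P_b\tens\I)U^*(P_a\tens\I)U\bigr).
\end{equation}
This element depends only on the equivalence class of $U$ and is additive under direct sums. Therefore, if $U$ is equivalent to the direct sum of irreducible representations $\alpha_1,\dotsc,\alpha_m$, then
\begin{equation}\label{mix}
\nu_U=\sum_{l}\frac{d_{\alpha_l}}{d_U}\nu_{\alpha_l},\qquad\mu_U=\sum_{l}\frac{d_{\alpha_l}}{d_U}\mu_{\alpha_l}.
\end{equation}
For an irreducible representation $\alpha$ the orthogonality relations (\cite[Theorem 1.4.3]{NT}) give $\bh(U_{i,j}^*U_{i,j})=w_i$, so that
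\begin{equation}\label{indep}
\nu_\alpha=\sum_{i,j}v_jw_i\,\delta_{r_i+r_j},\qquad\mu_\alpha=\sum_{i,j}w_jw_i\,\delta_{r_i-r_j}.
\end{equation}
Thus the indices $i$ and $j$ are independent, and $i$ has the same distribution in both formulas. This will let us pass from $\nu_\alpha$, which is controlled by the modular group, to $\mu_\alpha$, which is not directly related to it.

\section{The maximal subgroup of Kac type}

Call a matrix element $U_{i,j}$ \emph{off-diagonal} if $r_i\neq r_j$, and let $J\subset\Pol(\GG)$ be the ideal generated by the off-diagonal elements of all representations. The adjoint of an off-diagonal element of $U$ is a multiple of an off-diagonal element of $\overline{U}$. Together with the formulas for the comultiplication, counit and antipode of $U_{i,j}$, this shows that $J$ is a Hopf $*$-ideal. So $\Pol(\GG)/J=\Pol(\KK)$ for a quantum subgroup $\KK$ of $\GG$. Since $S^2(U_{i,j})=e^{r_i-r_j}U_{i,j}$, this is the largest quotient on which the antipode is involutive. In other words $\KK$ is the maximal quantum subgroup of Kac type (\cite[Appendix]{bohr}, \cite{CKS}). Let $q\colon\Pol(\GG)\to\Pol(\KK)$ be the quotient map.

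For a representation $U$ consider the positive element
\[
Q_U=\sum_{i,j}w_j(r_i-r_j)^2\,U_{i,j}^*U_{i,j}\in\Cr(\GG).
\]
By \eqref{block} it depends only on the class of $U$, and $d_{U\oplus V}Q_{U\oplus V}=d_UQ_U+d_VQ_V$.

\begin{proposition}\label{kac}
If none of the elements $Q_U$ is invertible in $\Cr(\GG)$, then $q$ extends to a surjective $*$-homomorphism $\Cr(\GG)\to\Cr(\KK)$.
\end{proposition}

\begin{proof}
For each $U$ the set of states of $\Cr(\GG)$ vanishing on $Q_U$ is non-empty and weak${}^*$ compact. The set attached to $U\oplus V$ is the intersection of those attached to $U$ and $V$. Hence there is a state $\omega$ with $\omega(Q_U)=0$ for all $U$. Let $\pi$ be its GNS representation and $\xi$ the cyclic vector. Every off-diagonal element of every representation annihilates $\xi$.

Let $U_{i,j}$ be off-diagonal and let $V_{k,l}$ be any matrix element. If $V_{k,l}$ is off-diagonal, then $\pi(V_{k,l})\xi=0$. If it is not, then $U_{i,j}V_{k,l}$ is an off-diagonal element of $U\tens V$. In both cases $\pi(U_{i,j})\pi(V_{k,l})\xi=0$, and thus $\pi(U_{i,j})=0$. Consequently $\omega=\omega_0\circ q$ on $\Pol(\GG)$ for some unital functional $\omega_0$ on $\Pol(\KK)$.

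Let $\bh_\KK$ be the Haar measure of $\KK$ and put $\varphi=\bh_\KK\circ q$. This is a state of the universal \cst-algebra $\C^{\mathrm{u}}(\GG)$. By Fell absorption the comultiplication extends to a $*$-homomorphism $\Cr(\GG)\to\Cr(\GG)\tens\C^{\mathrm{u}}(\GG)$, so $(\omega\tens\varphi)\circ\Delta$ is a state of $\Cr(\GG)$. On $\Pol(\GG)$ it equals
\[
(\omega_0\tens\bh_\KK)\circ\Delta_\KK\circ q=\bh_\KK\circ q.
\]
The GNS representation of this state is the required extension of $q$.
\end{proof}

\section{Inner modular automorphisms}\label{inner}

Both hypotheses of Theorem \ref{main} will be used through the following condition.
\begin{itemize}
\item[(I)] There are a non-zero central projection $z\in M$, non-zero real numbers $t_n\to0$ and unitaries $u_n$ of the algebra $zM$ such that $\sigma_{t_n}(x)=u_nxu_n^*$ for all $x\in zM$, and $\|u_n-z\|_2\to0$.
\end{itemize}

\begin{lemma}\label{abI}
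Each of the conditions \textup{(a)} and \textup{(b)} implies \textup{(I)}.
\end{lemma}

\begin{proof}
The algebra $zM$ is semifinite if and only if the restriction of $\sigma$ to $zM$ is implemented by a strongly continuous one-parameter group of unitaries of $zM$ (\cite[Theorem VIII.3.14]{takesaki}). This settles case (a).

In case (b) write $N=zM$, and for each $t\in T(N)$ choose a unitary $y_t\in N$ implementing $\sigma_t$. The pairs $(t,y_t)$ form an uncountable subset of the separable metric space $\RR\times\Ltwo(\GG)$, so one of them is not isolated. Thus there are $s\in T(N)$ and $s_n\in T(N)\setminus\{s\}$ with $s_n\to s$ and $\|y_{s_n}-y_s\|_2\to0$. Take $t_n=s_n-s$ and $u_n=y_s^*y_{s_n}$.
\end{proof}

If a unitary $u$ of $zM$ implements $\sigma_t$ on $zM$, then
\begin{equation}\label{comm}
uU_{i,j}=e^{\ii t(r_i+r_j)}U_{i,j}u
\end{equation}
for all matrix elements.

\begin{proposition}\label{sym}
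If \textup{(I)} holds, then the spectrum of $\rho_U$ is symmetric for every $U$.
\end{proposition}

\begin{proof}
Put $x=u_n$ in \eqref{kms}, multiply by $e^{-\ii t_nr_i}$ and sum over $i$ and $j$. By \eqref{comm} and \eqref{unit} we get
\[
\bh(u_n)\sum_jv_je^{\ii t_nr_j}=\bh(u_n)\sum_iw_ie^{-\ii t_nr_i}.
\]
Since $\bh(u_n)\to\bh(z)>0$, the entire function $\zeta\mapsto\Tr(\rho_U^{1+\ii\zeta})-\Tr(\rho_U^{-1-\ii\zeta})$ vanishes at $t_n$ for all large $n$. Hence it vanishes identically, and the claim follows from linear independence of exponentials.
\end{proof}

For a central projection $z$ put
\[
\nu_U^z=\sum_{i,j}v_j\bh(zU_{i,j}^*U_{i,j})\,\delta_{r_i+r_j}.
\]
This is a positive measure of total mass $\bh(z)$, and $\nu_U^z\leq\nu_U$.

\begin{lemma}\label{cos}
If a unitary $u$ of $zM$ implements $\sigma_t$ on $zM$, then for every $U$
\[
\int_\RR\bigl(1-\cos(ts)\bigr)\,d\nu_U^z(s)\leq2\|u-z\|_2.
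\]
\end{lemma}

\begin{proof}
Consider the functional
\[
\psi(x)=\sum_{i,j}v_je^{-\ii t(r_i+r_j)}\bh(U_{i,j}^*xU_{i,j}),\qquad x\in M.
\]
By the Cauchy--Schwarz inequality and \eqref{stat} we have $|\psi(x)|\leq\|x\|_2$. By \eqref{comm} and \eqref{unit} we have $\psi(u)=\bh(u)$. Therefore
\[
|\bh(z)-\psi(z)|\leq|\bh(z-u)|+|\psi(u-z)|\leq2\|u-z\|_2.
\]
As $\psi(z)=\int e^{-\ii ts}\,d\nu_U^z(s)$, it remains to take real parts.
\end{proof}

For $\eta>0$ let $A_\eta=[-\eta,\eta]+2\pi\ZZ$.

\begin{proposition}\label{conc}
Assume \textup{(I)} and put $\kappa=\bh(z)/2$. For every $\eta\in\left]0,1\right]$ there is $n_0$ such that
\[
\mu_U\bigl(\{s\,|\,t_ns\in A_{2\eta}\}\bigr)\geq\kappa^2
\]
for all $n\geq n_0$ and all representations $U$.
\end{proposition}

\begin{proof}
Choose $n_0$ so that $2\|u_n-z\|_2\leq\kappa(1-\cos\eta)$ for $n\geq n_0$, and fix such an $n$. By \eqref{mix} it is enough to treat an irreducible representation $\alpha$. Lemma \ref{cos} gives $\nu_\alpha^z(\{s\,|\,t_ns\notin A_\eta\})\leq\kappa$, and so
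\[
\nu_\alpha\bigl(\{s\,|\,t_ns\in A_\eta\}\bigr)\geq\bh(z)-\kappa=\kappa.
\]
By the first formula in \eqref{indep} there is an index $j$ for which the set $E=\{i\,|\,t_n(r_i+r_j)\in A_\eta\}$ satisfies $\sum_{i\in E}w_i\geq\kappa$. For $i,i'\in E$ we have $t_n(r_i-r_{i'})\in A_{2\eta}$. The second formula in \eqref{indep} now gives the claim.
\end{proof}

\section{$\Cr(\GG)$ has a trace}\label{trace}

The next proposition makes no assumption on the modular group.

\begin{proposition}\label{spread}
Let $U$ be a representation with $Q_U\geq\delta\I$ for some $\delta>0$, and put $C=\max_{i,j}|r_i-r_j|$. For every $\eta\in\left]0,1\right]$ there is a constant $B_\eta$ such that for all $t\neq0$
\[
\delta\,\inf_{k\geq0}\,\mu_{U^{\tens k}}\bigl(\{s\,|\,ts\in A_{2\eta}\}\bigr)\leq\eta C^2+B_\eta|t|.
\]
\end{proposition}

\begin{proof}
Write $\mu_k=\mu_{U^{\tens k}}$. For multi-indices $\mathbf{i}=(i_k,\dotsc,i_1)$ and $\mathbf{j}=(j_k,\dotsc,j_1)$ put
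\[
X_{\mathbf{i},\mathbf{j}}=U_{i_k,j_k}\dotsm U_{i_1,j_1},\qquad w_{\mathbf{j}}=w_{j_k}\dotsm w_{j_1},\qquad D_{\mathbf{i},\mathbf{j}}=\sum_{l=1}^k(r_{i_l}-r_{j_l}).
\]
Then $\mu_k=\sum_{\mathbf{i},\mathbf{j}}w_{\mathbf{j}}\bh(X_{\mathbf{i},\mathbf{j}}^*X_{\mathbf{i},\mathbf{j}})\delta_{D_{\mathbf{i},\mathbf{j}}}$. For a continuous function $g$ on $\RR$ define
\[
L_g(s)=\sum_{i,j}w_j\,g\bigl(ts+t(r_i-r_j)\bigr)U_{i,j}^*U_{i,j}\in\Cr(\GG),\qquad s\in\RR.
\]
The matrix elements of $U^{\tens(k+1)}$ are $U_{i,j}X_{\mathbf{i},\mathbf{j}}$, so
\begin{equation}\label{step}
\int g(ts)\,d\mu_{k+1}(s)=\sum_{\mathbf{i},\mathbf{j}}w_{\mathbf{j}}\,\bh\bigl(X_{\mathbf{i},\mathbf{j}}^*L_g(D_{\mathbf{i},\mathbf{j}})X_{\mathbf{i},\mathbf{j}}\bigr).
\end{equation}

The first and third identities in \eqref{unit} give
\begin{equation}\label{mart}
\sum_{i,j}w_jU_{i,j}^*U_{i,j}=\I,\qquad
\sum_{i,j}w_j(r_i-r_j)U_{i,j}^*U_{i,j}=\Bigl(\sum_iw_ir_i-\sum_jw_jr_j\Bigr)\I=0.
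\end{equation}
These are identities between operators, so they survive conditioning on the previous steps. This is the martingale property. Note also that $\delta\I\leq Q_U\leq C^2\I$.

Choose a smooth $2\pi$-periodic function $f\geq0$ such that $f\geq1$ on $A_{2\eta}$ and the mean value $m$ of $f$ over a period is at most $\eta$. This is possible because the mean value of the indicator function of $A_{2\eta}$ is $2\eta/\pi<\eta$. Let $g$ be a smooth $2\pi$-periodic real function with $g''=f-m$, and put $B_\eta=\frac13C^3\|f'\|_\infty$. The elements $w_jU_{i,j}^*U_{i,j}$ are positive, so Taylor's formula and \eqref{mart} give
\begin{align*}
L_g(s)-g(ts)\I&\geq\frac{t^2}{2}\bigl(f(ts)-m\bigr)Q_U-\frac{|t|^3C^3\|f'\|_\infty}{6}\I\\
&\geq\frac{t^2}{2}\bigl(\delta f(ts)-\eta C^2-B_\eta|t|\bigr)\I.
\end{align*}
Denote by $p$ the infimum in the statement. Inserting the last inequality into \eqref{step} we obtain
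\[
\int g(ts)\,d\mu_{k+1}(s)-\int g(ts)\,d\mu_k(s)\geq\frac{t^2}{2}\bigl(\delta p-\eta C^2-B_\eta|t|\bigr)
\]
for every $k$. Since $g$ is bounded, the right hand side cannot be strictly positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{abI} condition (I) holds, so (2) follows from Proposition \ref{sym}.

For (1) suppose that $Q_U\geq\delta\I$ for some $U$ and $\delta>0$. Let $\kappa=\bh(z)/2$, let $C$ be as in Proposition \ref{spread}, and choose $\eta\in\left]0,1\right]$ with $\eta C^2<\delta\kappa^2$. Propositions \ref{conc} and \ref{spread} together give
\[
\delta\kappa^2\leq\eta C^2+B_\eta|t_n|
\]
for all large $n$. This is impossible because $t_n\to0$. Hence no $Q_U$ is invertible, and Proposition \ref{kac} provides the map $\Cr(\GG)\to\Cr(\KK)$. Its composition with $\bh_\KK$ is a tracial state.

For (3) assume that $\C(\GG)$ is nuclear. Then so are its quotients $\Cr(\GG)$ and $\Cr(\KK)$. A compact quantum group of Kac type with nuclear reduced algebra is co-amenable (\cite{ruan}, \cite[Corollary 1.2]{tomatsu}), so $\Cr(\KK)$ has a character. Therefore $\Cr(\GG)$ has a character, which means that $\GG$ is co-amenable (\cite[Corollary 2.9]{BMT}). Conversely, for every co-amenable $\GG$ the algebra $\C(\GG)=\Cr(\GG)$ is nuclear (\cite{BMT2,tomatsu}).
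\end{proof}

\section{The type of $\Linf(\GG)$}\label{typeIII}

We first characterize (a) in terms of the measures $\nu_\alpha$.

\begin{proposition}\label{tight}
The algebra $M$ has a non-zero semifinite direct summand if and only if there are $L>0$ and $\kappa>0$ such that $\nu_\alpha([-L,L])\geq\kappa$ for all $\alpha\in\Irr(\GG)$.
\end{proposition}

\begin{proof}
Assume that $zM$ is semifinite and $z\neq0$. Let $(u_t)_{t\in\RR}$ be a strongly continuous group of unitaries of $zM$ implementing $\sigma$. Choose $\varepsilon>0$ such that $2\|u_t-z\|_2\leq\bh(z)/4$ for $0\leq t\leq\varepsilon$. Averaging Lemma \ref{cos} over these $t$ gives
\[
\int_\RR\Bigl(1-\frac{\sin(\varepsilon s)}{\varepsilon s}\Bigr)\,d\nu_\alpha^z(s)\leq\frac{\bh(z)}{4}.
\]
The integrand is non-negative, and it is at least $1/2$ when $|s|\geq2/\varepsilon$. So we can take $L=2/\varepsilon$ and $\kappa=\bh(z)/2$.

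Conversely, assume that $L$ and $\kappa$ exist. By \eqref{mix} we have $\nu_U([-L,L])\geq\kappa$ for all $U$. Write $s_{i,j}=r_i+r_j$ and let $M_0$ be the centralizer of $\bh$. We will construct a spectral resolution which is shifted by $s_{i,j}$ when moved past $U_{i,j}$.

\emph{Step 1: a semigroup of contractions.} Let $\mathcal{D}$ be the subset of the Hilbert space $\Ltwo(\RR;\Ltwo(\GG))$ consisting of the functions $F$ such that $F(x)\in M_0$ and $0\leq F(x)\leq\I$ for almost all $x$, and $\int\bh(F(x))\,dx\leq2L$. This set is convex. It is closed by Fatou's lemma and because the positive part of the unit ball of $M_0$ is closed in $\Ltwo(\GG)$. For $F$ in the linear span of $\mathcal{D}$ define
\[
(\Psi_UF)(x)=\sum_{i,j}v_jU_{i,j}^*F(x+s_{i,j})U_{i,j}.
\]
It follows from \eqref{unit} and \eqref{stat} that $\Psi_U(\mathcal{D})\subset\mathcal{D}$, and clearly $\Psi_V\Psi_U=\Psi_{U\tens V}$. Since $\sum_{i,j}v_jU_{i,j}^*U_{i,j}=\I$, we also have
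\begin{equation}\label{contr}
\|\Psi_UF\|^2\leq\sum_{i,j}v_j\int_\RR\|F(x+s_{i,j})U_{i,j}\|_2^2\,dx=\|F\|^2,
\end{equation}
where the equality comes from \eqref{stat} after a change of variable in each summand.

\emph{Step 2: a fixed point.} Let $F_0\in\mathcal{D}$ be the indicator function of $[-L,L]$ multiplied by $\I$. Then
\[
\langle F_0,\Psi_UF_0\rangle=\int_\RR\max\{2L-|s|,0\}\,d\nu_U(s)\geq L\kappa
\]
for all $U$. Hence the closed convex hull of the functions $\Psi_UF_0$ does not contain $0$. This hull is contained in $\mathcal{D}$ and is invariant under all $\Psi_U$. By \eqref{contr} its unique element $F$ of minimal norm is fixed by all $\Psi_U$. Using \eqref{unit} and the equality in \eqref{contr} we get
\[
\sum_{i,j}v_j\int_\RR\|F(x+s_{i,j})U_{i,j}-U_{i,j}F(x)\|_2^2\,dx=2\|F\|^2-2\operatorname{Re}\langle F,\Psi_UF\rangle=0.
\]
Consequently the positive elements $G(a,b)=\int_a^bF(x)\,dx\in M_0$, defined for $a<b$, satisfy
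\begin{equation}\label{shift}
G(a+s_{i,j},b+s_{i,j})U_{i,j}=U_{i,j}G(a,b)
\end{equation}
for all $a<b$ and all matrix elements of all representations.

\emph{Step 3: a spectral resolution.} The $\bh$-preserving conditional expectation onto $M_0$ fixes the matrix elements with $s_{i,j}=0$ and annihilates the others. So the former span a $\sigma$-weakly dense subspace of $M_0$, and \eqref{shift} shows that all $G(a,b)$ lie in the center of $M_0$. In particular they commute with each other. Since $F\neq0$, there is $c>0$ such that some $G(a,b)$ has norm greater than $c$. Define projections
\[
p(b)=\sup_{a<b}\bchi\bigl(G(a,b)>c\bigr),\qquad b\in\RR.
\]
The projections under the supremum increase as $a$ decreases, and $p(b)$ increases with $b$. Moreover
\[
\bh\bigl(p(b)\bigr)\leq\frac1c\int_{-\infty}^b\bh\bigl(F(x)\bigr)\,dx,
\]
so $p(b)\to0$ as $b\to-\infty$. The projection $z=\sup_bp(b)$ is non-zero by the choice of $c$.

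By \eqref{shift} and Borel functional calculus, $p(b+s_{i,j})U_{i,j}=U_{i,j}p(b)$ for all $b$. Letting $b\to+\infty$ we see that $z$ is central in $M$. Finally, $u_t=\int e^{\ii tb}\,dp(b)$ defines a strongly continuous group of unitaries of $zM$ with
\[
u_tU_{i,j}=e^{\ii ts_{i,j}}U_{i,j}u_t=\sigma_t(U_{i,j})u_t.
\]
This group implements $\sigma$ on $zM$, so $zM$ is semifinite (\cite[Theorem VIII.3.14]{takesaki}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{type}]
Assume (1). The spectra are symmetric by Theorem \ref{main}. Let $L$ and $\kappa$ be as in Proposition \ref{tight}. By \eqref{indep}, for each $\alpha$ there is an index $i$ such that the sum of the $v_j$ with $|r_i+r_j|\leq L$ is at least $\kappa$. This is the inequality in (2) with $\lambda=e^{-r_i-L}$ and $R=e^{2L}$.

Assume (2). Symmetry of the spectrum means that $\sum_iw_i\delta_{r_i}=\sum_iv_i\delta_{-r_i}$. Thus \eqref{indep} becomes $\nu_\alpha=\sum_{i,j}v_iv_j\delta_{r_j-r_i}$. The measure $\sum_jv_j\delta_{r_j}$ gives mass at least $\kappa$ to an interval of length $\log R$, so $\nu_\alpha([-\log R,\log R])\geq\kappa^2$ for all $\alpha$. Now (1) follows from Proposition \ref{tight}.
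\end{proof}

\section{Consequences}

\begin{corollary}
If $\Cr(\GG)$ is simple, then either $\GG$ is of Kac type or $\Linf(\GG)$ is of type $\mathrm{III}$. In the second case, if $\GG$ is second countable, then $T(\Linf(\GG))$ is countable.
\end{corollary}

\begin{proof}
If (a) or (b) holds, then the map $\Cr(\GG)\to\Cr(\KK)$ exists, and it is injective by simplicity. Hence $J=\{0\}$ and $\GG=\KK$. The second statement follows because a quantum group of Kac type has a finite von Neumann algebra.
\end{proof}

In particular a quantum group with simple reduced algebra never produces a factor of type $\mathrm{II}_\infty$, although such factors do occur without simplicity (\cite{KW}). The next corollary extends the co-amenability theorem of \cite{CKS} from \cst-algebras of type $\mathrm{I}$ to nuclear \cst-algebras with a non-zero ideal of type $\mathrm{I}$.

\begin{corollary}
Let $A$ be a unital \cst-algebra with a non-zero ideal of type $\mathrm{I}$, and assume that $A\cong\Cr(\GG)$ for a compact quantum group $\GG$. Then $A$ has a tracial state. If $A$ is nuclear, then $\GG$ is co-amenable and $A$ has a character.
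\end{corollary}

\begin{proof}
The $\sigma$-weak closure of the ideal is a non-zero direct summand of $\Linf(\GG)$ of type $\mathrm{I}$, so Theorem \ref{main} applies.
\end{proof}

The conclusion of Theorem \ref{main} cannot be improved to $\GG=\KK$, as $\SU_q(2)$ shows. Nor does a trace force semifiniteness, since there are co-amenable $\GG$ for which $\Linf(\GG)$ is a factor of type $\mathrm{III}$ (\cite{factors}).

Finally, we record what is left of the nuclearity problem. Nuclearity passes to the \cst-algebras generated by matrix elements of a single representation, and co-amenability can be checked on the corresponding compact matrix quantum groups. So if a counterexample exists, there is a second countable one. By Theorem \ref{main} its von Neumann algebra must be of type $\mathrm{III}$, with countable invariant $T$ on every non-zero direct summand.

\begin{thebibliography}{99}

\bibitem{AS}
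B.~Anderson-Sackaney, Tracial states and $\GG$-invariant states of discrete quantum groups. arXiv:2205.05176.

\bibitem{BMT}
E.~B\'edos, G.J.~Murphy, L.~Tuset, Co-amenability of compact quantum groups. \emph{J. Geom. Phys.} \textbf{40} (2001), 130--153.

\bibitem{BMT2}
E.~B\'edos, G.J.~Murphy, L.~Tuset, Amenability and co-amenability of algebraic quantum groups II. arXiv:math/0111026.

\bibitem{benayun}
G.~Ben Ayun, Stationary states on a \cst-algebra for an inner action. arXiv:2609.12133.

\bibitem{brannan}
M.~Brannan, Approximation properties for locally compact quantum groups. arXiv:1605.01770.

\bibitem{CKS}
A.~Chirvasitu, J.~Krajczok, P.M.~So{\l}tan, Compact quantum group structures on type-I \cst-algebras. arXiv:2008.03772.

\bibitem{fima}
P.~Fima, On locally compact quantum groups whose algebras are factors. \emph{J. Funct. Anal.} \textbf{244} (2007), 78--94.

\bibitem{KKSV}
M.~Kalantar, P.~Kasprzak, A.~Skalski, R.~Vergnioux, Noncommutative Furstenberg boundary. arXiv:2002.09657.

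\bibitem{symmetry}
J.~Krajczok, Symmetry of eigenvalues of operators associated with representations of compact quantum groups. \emph{Colloq. Math.} \textbf{156} (2019).

\bibitem{scaling}
J.~Krajczok, Scaling automorphisms of compact quantum groups. arXiv:2608.07089.

\bibitem{disk}
J.~Krajczok, P.M.~So{\l}tan, The quantum disk is not a quantum group. arXiv preprint, May 2020.

\bibitem{factors}
J.~Krajczok, P.M.~So{\l}tan, Examples of compact quantum groups with $L^\infty(\GG)$ being a factor. \emph{J. Funct. Anal.} \textbf{286} (2024).

\bibitem{KW}
J.~Krajczok, M.~Wasilewski, On the von Neumann algebra of class functions on a compact quantum group. \emph{J. Funct. Anal.} \textbf{283} (2022).

\bibitem{lance}
E.C.~Lance, On nuclear \cst-algebras. \emph{J. Funct. Anal.} \textbf{12} (1973), 157--176.

\bibitem{MS}
C.C.~Moore, K.~Schmidt, Coboundaries and homomorphisms for non-singular actions and a problem of H.~Helson. \emph{Proc. London Math. Soc.} \textbf{40} (1980), 443--475.

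\bibitem{NT}
S.~Neshveyev, L.~Tuset, \emph{Compact quantum groups and their representation categories}. Cours Sp\'ecialis\'es \textbf{20}, Soci\'et\'e Math\'ematique de France, 2013.

\bibitem{NV}
C.-K.~Ng, A.~Viselter, Amenability of locally compact quantum groups and their unitary co-representations. \emph{Bull. London Math. Soc.} \textbf{49} (2017), 491--498.

\bibitem{ruan}
Z.-J.~Ruan, Amenability of Hopf von Neumann algebras and Kac algebras. \emph{J. Funct. Anal.} \textbf{139} (1996), 466--499.

\bibitem{bohr}
P.M.~So{\l}tan, Quantum Bohr compactification. \emph{Illinois J. Math.} \textbf{49} (2005), 1245--1270.

\bibitem{SV}
P.M.~So{\l}tan, A.~Viselter, A note on amenability of locally compact quantum groups. arXiv:1207.5750.

\bibitem{takesaki}
M.~Takesaki, \emph{Theory of operator algebras II}. Springer, 2003.

\bibitem{tomatsu}
R.~Tomatsu, Amenable discrete quantum groups. \emph{J. Math. Soc. Japan} \textbf{58} (2006), 949--964.

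\bibitem{VV}
S.~Vaes, R.~Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality. \emph{Duke Math. J.} \textbf{140} (2007), 35--84.

\end{thebibliography}

\end{document}
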